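\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large \bf Higgs Mass Bound Without Yukawa Couplings\\}
\vspace{0.1in}
{\Large \bf for Any Supersymmetric Gauge Extension\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The tree-level Higgs mass of the supersymmetric $U(1)_N$ model is known to be bounded by gauge couplings alone, provided that there are two light doublets and the $U(1)_N$ scale is high. We derive an exact bound of this kind for any gauge group and any number of Higgs multiplets, with arbitrary complex couplings and no hierarchy of scales. The $F$ terms of all singlets eaten by gauge bosons drop out of it. For any number of extra U(1) factors, broken by singlets of independent charges which connect the doublets, we show that it is the best possible bound when the new scale is high. In that class, a Yukawa-independent bound exists if and only if no uneaten singlet may couple to the doublets. Three E$_6$ models are worked out.
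\end{abstract}

\section{Introduction}

The observed Higgs boson has a mass of 125 GeV\cite{lhc}, whereas the minimal supersymmetric standard model allows at most $M_Z$ at tree level. It is thus important to know how much an extended gauge sector can add. The general bounds\cite{gen,ce} contain Yukawa couplings, and so do those commonly used in E$_6$ models\cite{e6,kmn}. They become numbers only if these couplings are limited by another assumption, such as perturbativity up to a high scale.

In the $U(1)_N$ model, Keith and Ma\cite{km} avoided such an assumption. Exchange of the heavy singlet lowers the doublet quartic couplings by a term proportional to $f^4$, where $f$ is the singlet-doublet Yukawa coupling. Maximizing over $f$, they obtained
\begin{equation}
m_h^2 \le M_Z^2\cos^2 2\beta+\frac54 g_N^2v^2p^2,\qquad
p\equiv\frac34+\frac1{10}\cos2\beta-\frac14\cos^22\beta, \label{km}
\end{equation}
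where $v\simeq174$ GeV and $M_Z^2\equiv g_Z^2v^2/2$. With the top-quark correction added, this is their limit of 140 GeV. The mechanism had appeared earlier in left-right and $SU(3)\times U(1)$ models\cite{mn}, and was later applied to an arbitrary single U(1)\cite{km2,mm}. These are model-by-model calculations with two light doublets, at leading order in the ratio of scales. It was remarked in Ref.~\cite{km2} that vacuum expectation values (VEV's) for further Higgs families would leave the model much less constrained. We find that this is so for extra singlets but not for extra doublets, and that Eq.~(\ref{km}) is a limiting case of an inequality obeyed by every softly broken supersymmetric gauge theory.

In Section 2 we define the theories considered. In Section 3 we obtain an exact sum rule which includes doublet-singlet mixing. In Section 4 we eliminate the Yukawa couplings from it and arrive at the main result, Eq.~(\ref{main}). In Section 5 we show that it is optimal for extra U(1) factors and determine when it is free of all Yukawa couplings. In Section 6 we apply it to subgroups of E$_6$. Section 7 summarizes the results and their limitations.

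\section{Description of the Models}

Consider any renormalizable theory whose gauge group contains that of the standard model. Collect all its complex scalars in a vector $\phi$. The tree-level potential is
\begin{equation}
V=\left|\frac{\partial W}{\partial\phi}\right|^2+\frac12\sum_A(\phi^\dagger T^A\phi+\xi^A)^2+\phi^\dagger m^2\phi+(U+{\rm h.c.}),
\end{equation}
where the superpotential $W$ and the soft term $U$ are gauge-invariant holomorphic polynomials of degree at most three. Their cubic parts are $W_3$ and $U_3$. The Hermitian matrices $T^A$ include the gauge couplings and any kinetic mixing. We do not assume CP conservation.

Take any local minimum of $V$. Following Comelli and Espinosa\cite{ce}, we split it with the central element ${\cal P}=(-1)^{2T}$ of $SU(2)_L$:
\begin{equation}
\langle\phi\rangle=h+s,\qquad {\cal P}h=-h,\quad {\cal P}s=s,\qquad |h|=v,\quad |s|=u,
\end{equation}
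with $v,u\ne0$. In realistic models $h$ consists of the doublet VEV's and $s$ of the singlet VEV's. We use these names, although higher representations are allowed. The gauge is chosen so that
\begin{equation}
{\rm Im}\,h^\dagger T^As=0. \label{gauge}
\end{equation}
This holds at the point of the gauge orbit where $u$ is largest. It is automatic if all gauge bosons are even under $\cal P$.

Let $K$ be a group of unitary symmetries of the theory which commute with $\cal P$ and leave $W$, $U$, and the vacuum invariant. It normally consists of color, electric charge, and any unbroken discrete symmetry, such as the $Z_2$ of Ref.~\cite{km}. We denote by $\Phi_0$ the space of $K$-invariant fields and by $E_0$ its $\cal P$-even part. Thus $E_0$ consists of the singlets with the quantum numbers of the vacuum.

Finally, define the mass form $Q$ by
\begin{equation}
V(\langle\phi\rangle+t\psi)=V(\langle\phi\rangle)+t^2Q(\psi)+O(t^3),\qquad
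Q(\psi)=\sum_nm_n^2({\rm Re}\,e_n^\dagger\psi)^2,
\end{equation}
where the unit vectors $e_n$ represent the real scalar mass eigenstates. Their components along the two VEV's are
\begin{equation}
C_n=v^{-1}{\rm Re}\,e_n^\dagger h,\qquad R_n=u^{-1}{\rm Re}\,e_n^\dagger s .
\end{equation}

\section{Doublet-Singlet Mixing}

Restrict the fields to the plane $\phi=\alpha h+\sigma s$, with $\alpha$ and $\sigma$ real, and expand
\begin{align}
(\partial W_3/\partial\phi)^*&=F_h\alpha^2+F_m\alpha\sigma+F_s\sigma^2, \label{F}\\
\phi^\dagger T^A\phi&=D_h^A\alpha^2+D_m^A\alpha\sigma+D_s^A\sigma^2 .
\end{align}
The left-hand side of Eq.~(\ref{F}) transforms as $\phi$ does. Hence $F_h$ and $F_s$ lie in $E_0$, whereas $F_m$ is $\cal P$-odd and orthogonal to them. Similarly, $D_m$ is orthogonal to $D_h$ and $D_s$. Since $V$ is even in $\alpha$, it must have the form
\begin{align}
V={}&|F_h\alpha^2+F_s\sigma^2|^2+\frac12|D_h\alpha^2+D_s\sigma^2|^2+\left(|F_m|^2+\frac12|D_m|^2\right)\alpha^2\sigma^2\nonumber\\
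&-2\tau\alpha^2\sigma-2\tau_3\sigma^3-2\tau_1\sigma+c_0+c_1\alpha^2+c_2\sigma^2 . \label{plane}
\end{align}
This defines $\tau$, $\tau_1$, and $\tau_3$.

For any real $\kappa$, consider the path
\begin{equation}
\alpha^2=1+2t,\qquad \sigma^2=1-2\kappa t. \label{path}
\end{equation}
Its tangent at the vacuum is $\psi=h-\kappa s$. Because the vacuum is stationary, the coefficient of $t^2$ in $V$ along this path is $Q(\psi)$. The terms $c_{0,1,2}$, which contain the soft masses, do not contribute to it. The coefficients of $t^2$ in $\alpha^2\sigma^2$, $\alpha^2\sigma$, $\sigma^3$, and $\sigma$ are $-4\kappa$, $-2\kappa-\kappa^2/2$, $3\kappa^2/2$, and $-\kappa^2/2$ respectively. With $\tau_s\equiv\tau_1-3\tau_3$, we then have the exact sum rule
\begin{align}
\sum_nm_n^2(vC_n-\kappa uR_n)^2={}&4|F_h-\kappa F_s|^2-4\kappa|F_m|^2\nonumber\\
&+2|D_h-\kappa D_s|^2-2\kappa|D_m|^2+\kappa(4+\kappa)\tau+\kappa^2\tau_s. \label{sum}
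\end{align}

By Eq.~(\ref{gauge}), $\psi$ is orthogonal to all the would-be Goldstone directions $iT^A\langle\phi\rangle$. The left-hand side of Eq.~(\ref{sum}) is therefore at least $m_h^2(v^2+\kappa^2u^2)$, where $m_h$ is the mass of the lightest physical neutral scalar. If CP is conserved, $m_h$ may be taken to be that of the lightest CP-even one. For $\kappa=0$ we recover the general bound of Ref.~\cite{ce},
\begin{equation}
m_h^2v^2\le4|F_h|^2+2|D_h|^2,
\end{equation}
in which $F_h$ grows without limit with the Yukawa couplings. For $\kappa>0$ there is also the negative term $-4\kappa|F_m|^2$, which we now use to cancel this growth.

\section{Elimination of the Yukawa Couplings}

Let $\cal S$ be a complex vector space of linear maps $X$ of $\Phi_0$ which commute with $\cal P$ and generate symmetries of $W_3$ on $\Phi_0$, for all allowed Yukawa couplings. We include in $\cal S$ all gauge generators which commute with $K$ and $\cal P$. Accidental global symmetries may be included too. Invariance means that $(\partial W_3/\partial\phi)\cdot X\phi=0$. The coefficients of $\alpha^2\sigma$ and $\sigma^3$ in this familiar identity give
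\begin{equation}
F_h^\dagger Xs+F_m^\dagger Xh=0,\qquad F_s^\dagger Xs=0. \label{ward}
\end{equation}

The vectors $Xs$ form a subspace $\Gamma$ of $E_0$, that of the Goldstone superfields. For $\delta\in\Gamma$, let $L\delta$ be the shortest of the vectors $Xh$ with $Xs=\delta$. It is obtained from any one of them by projecting out the subspace $\{X_0h:X_0s=0\}$, so $L$ is linear. Define
\begin{equation}
\kappa_0\equiv\|L\|^2=\max_{\delta\in\Gamma,\ |\delta|=1}\ \ \min_{X\in{\cal S},\ Xs=\delta}|Xh|^2. \label{k0}
\end{equation}
This number depends only on the representations and the VEV's. For fixed directions of $h$ and $s$, it is proportional to $v^2/u^2$.

Write $F_h=F_\parallel+F_\perp$, with $F_\parallel$ in $\Gamma$ and $F_\perp$ orthogonal to it. Choose $X$ with $Xs=F_\parallel$ and $Xh=LF_\parallel$. Then Eq.~(\ref{ward}) gives $|F_\parallel|^2=-F_m^\dagger LF_\parallel\le\sqrt{\kappa_0}\,|F_m||F_\parallel|$, or
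\begin{equation}
|F_\parallel|^2\le\kappa_0|F_m|^2. \label{cs}
\end{equation}
It also shows that $F_s$ is orthogonal to $\Gamma$, so that $|F_h-\kappa F_s|^2=|F_\parallel|^2+|F_\perp-\kappa F_s|^2$. Inserting these relations in Eq.~(\ref{sum}) and dropping $-2\kappa|D_m|^2$, we find for all $\kappa\ge0$
\begin{equation}
\sum_nm_n^2(vC_n-\kappa uR_n)^2+4(\kappa-\kappa_0)|F_m|^2\le B(\kappa), \label{master}
\end{equation}
where
\begin{equation}
B(\kappa)\equiv2|D_h-\kappa D_s|^2+4|F_\perp-\kappa F_s|^2+\kappa(4+\kappa)\tau+\kappa^2\tau_s.
\end{equation}
Hence at every local minimum of every such theory,
\begin{equation}
\boxed{\ m_h^2\le\frac{B(\kappa)}{v^2+\kappa^2u^2}\quad\mbox{for all }\kappa\ge\kappa_0.\ } \label{main}
\end{equation}
The term $F_\parallel$ has disappeared, and no expansion in $v/u$ has been made.

Suppose now that all the singlets are eaten, by which we mean that the gauge generators alone give $\Gamma=E_0$. Then $F_\perp=0$. Furthermore, the conjugate gradient at $s$ of each homogeneous part of $W$ or $U$ lies in $E_0$ and is orthogonal to $\Gamma$, so it vanishes. By Euler's theorem, each nonconstant part itself vanishes at $s$. Thus $F_s=0$ and $\tau_s=0$, and
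\begin{equation}
m_h^2\le\frac{2|D_h-\kappa D_s|^2+\kappa(4+\kappa)\tau}{v^2+\kappa^2u^2}\quad\mbox{for all }\kappa\ge\kappa_0. \label{eaten}
\end{equation}
If $h$ has no bare mass term in $W$, as in models which solve the $\mu$ problem, then $\tau=-{\rm Re}\,U_3(\langle\phi\rangle)$. In that case \emph{the bound contains no parameter of the superpotential at all}. At $\kappa=\kappa_0$, the first term is of order $g^2v^2$. The second is of order $(\tilde A/u)v^2$, where $\tilde A$ is the size of the coefficients in $U_3$. It is negligible in the regime $\tilde A\ll u$ of Ref.~\cite{km}.

Equation (\ref{master}) has two further consequences. First, it applies to the observed Higgs boson even if that is not the lightest scalar. Since $C_n^2+R_n^2\le1$, every eigenstate obeys
\begin{equation}
m_n\le\frac{\sqrt{B(\kappa_0)}}{v|C_n|-\kappa_0u\sqrt{1-C_n^2}}
\end{equation}
whenever the denominator is positive. In doublet-singlet models with the standard $W$ boson, $C_n$ is the $WW$ coupling relative to its standard-model value.

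Second, it limits the Higgsino masses. Write $B(\kappa_0+y)=B_0+B_1y+B_2y^2$. This is nonnegative for $y\ge0$, so $B_0,B_2\ge0$. Dropping the sum in Eq.~(\ref{master}), dividing by $y$, and minimizing over $y>0$, we get
\begin{equation}
4|F_m|^2\le B_1+2\sqrt{B_0B_2}. \label{mu}
\end{equation}
Here $F_m^*$ is the Higgsino mass matrix generated by $s$, acting on $h$. If all singlets are eaten and $\tau$ is negligible, Eq.~(\ref{mu}) becomes
\begin{equation}
|F_m|^2\le|D_s||\Delta_0|-D_s\cdot\Delta_0,\qquad\Delta_0\equiv D_h-\kappa_0D_s. \label{mu0}
\end{equation}

\section{Optimal Bound for Extra U(1) Factors}

Equation (\ref{main}) uses only the direction in which all singlet VEV's are rescaled together. Nevertheless, it cannot be improved in the following class of models.

Let there be $r$ extra U(1) factors, with any kinetic mixing. Let $\Phi_0$ consist of singlets $S_k$ of $r$ types, with linearly independent charges, and the neutral members of doublets $H_i$ with $Y=\pm1/2$. A type is a set of charges. It may occur in several copies, and we assume that each type has a nonzero VEV. After a unitary rotation, only one copy of each has a VEV, $u_k>0$ or $v_i>0$. We call $e=(i,j;k)$ a link if $S_kH_iH_j$ is gauge invariant, and we allow all such couplings. We assume that the links connect all doublet types and involve all singlet types. We also assume that $\Phi_0$ has one spare copy of $H_i$ for each pair of links meeting at $i$.

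Take $\cal S$ to consist of all assignments of a number to each type with $X_i+X_j+X_k=0$ on every link. Since the singlet charges are independent, $\Gamma$ is spanned by the $r$ singlets with VEV's, and $F_s=\tau_s=0$. Thus $F_\perp$ consists of the $F$ terms of any further singlet copies. The limit of a high scale is $h\to\epsilon h$ with $\epsilon\to0$, at fixed $s$ and fixed trilinear couplings. Then $D_h$, $F_h$, $\kappa_0$, and $\tau$ are of order $\epsilon^2$, and Eq.~(\ref{main}) gives $m_h^2v^2\le B_*+O(\epsilon^6)$, where
\begin{equation}
B_*=4|F_\perp|^2+\min_{\kappa\ge\kappa_0}\left\{2|D_h-\kappa D_s|^2+4\kappa\tau\right\}. \label{Bstar}
\end{equation}
For any given VEV's, any $\tau>0$, and any allowed $|F_\perp|$, we now construct local minima which approach $B_*$. Couplings will be specified by their values at $\epsilon=1$.

We first show that Eq.~(\ref{cs}) can be saturated. Let $W=\sum_ef_eS_kH_iH_j$ with real $f_e$, and let $w_e=f_eu_kv_iv_j$. Then
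\begin{equation}
u_k(F_\parallel)_k=\sum_{e\ni k}w_e,\qquad v_i(F_m)_i=\sum_{e\ni i}w_e. \label{inc}
\end{equation}
Now $\cal S$ is the kernel of the incidence matrix of the links, and Eq.~(\ref{inc}) describes the range of its transpose. Hence every real pair $(F_\parallel,F_m)$ on the copies with VEV's which satisfies Eq.~(\ref{ward}) arises from some $w_e$. Choose a real $\delta$ with $L^\dagger L\delta=\kappa_0\delta$, and set $F_\parallel=\kappa_0\delta$ and $F_m=-L\delta$. For $Xs=\delta'$, the left-hand side of the first relation in Eq.~(\ref{ward}) is $\kappa_0\delta^\dagger\delta'-(L\delta)^\dagger L\delta'=0$. This pair is thus realized, and it has $|F_\parallel|^2=\kappa_0|F_m|^2$. Note that $\kappa_0>0$, because $Xh=0$ implies $X_k=0$ on every link. By rescaling $\delta$ we can therefore give $|F_m|^2$ any nonnegative value.

Next we complete the model. Let $U$ contain one real term for each link, with value $-\tau_e<0$ in the vacuum and $\sum_e\tau_e=\tau$. If a second singlet copy $S'$ is present, a term $f'S'H_iH_j$ in $W$ provides the required $|F_\perp|$. Two different links $(i,j;k)$ and $(i,j';k')$ necessarily have $j\ne j'$ and $k\ne k'$. For each such pair we use a spare copy $H_i'$ to add
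\begin{equation}
\Delta W=H_i'\left(\frac{z}{u_kv_j}S_kH_j+\frac{z'}{u_{k'}v_{j'}}S_{k'}H_{j'}\right),\qquad z'=-z+\frac{\nu}{z}, \label{spare}
\end{equation}
where $z$ is large and the real number $\nu$ is still free.

Every multiplet without a VEV is given a soft mass $M$. Its tadpole, if any, is cancelled by a soft mass mixing it with the copy of the same type that has a VEV. We take $M\to\infty$ at fixed $\epsilon$. The finite eigenvalues then tend to those of the potential with these multiplets set to zero, their $F$ terms being retained. The diagonal soft masses of the other fields are fixed by requiring $\epsilon h+s$ to be stationary. They are polynomials in $\epsilon^2$.

Consider the mass form at $\epsilon=0$. Let $D_s=\sum_kD_k$, where $D_k$ comes from $u_k$. The $D_k$ are linearly independent, so the radial modes of the singlets have a positive-definite mass matrix. For the doublets, write $H_i^0=v_ix_i$ with $x_i$ real. The off-diagonal terms are $-2\tau_ex_ix_j$ for each link, and $2(zz'+w_ew_{e'}/v_i^2)x_jx_{j'}$ for each pair of links meeting at $i$. Stationarity makes $x=(1,\ldots,1)$ a null vector, which fixes the diagonal terms. The form is therefore
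\begin{equation}
\sum_e\tau_e(x_i-x_j)^2+\sum_{\rm pairs}\left(z^2-\nu-\frac{w_ew_{e'}}{v_i^2}\right)(x_j-x_{j'})^2 .
\end{equation}
For large $z$ all coefficients are positive. Since the links connect the doublets, there is only one null vector. By $SU(2)_L$ invariance, the same holds for each of the four real components of the doublets. Counting the singlet phases, there are exactly $r+4$ zero eigenvalues at $\epsilon=0$, and all others are positive. For small $\epsilon>0$, the positive ones remain positive and $r+3$ zeros belong to would-be Goldstone bosons. The one remaining eigenvalue is $m_h^2$.

The mixing of this state with the heavy doublets is of order $\epsilon^2$, and with the singlets of order $\epsilon$. Second-order perturbation theory then shows that $m_h^2v^2$ is, up to $O(\epsilon^6)$, the minimum over the $\kappa_k$ of $Q(h-\sum_k\kappa_ks_k)$, where $s=\sum_ks_k$. Let $F_m^{(k)}$ and $\tau^{(k)}$ be the parts of $F_m$ and $\tau$ proportional to $u_k$. Repeating the step from Eq.~(\ref{plane}) to Eq.~(\ref{sum}) with $\sigma_k^2=1-2\kappa_kt$ and $\kappa_k=O(\epsilon^2)$, we find to this accuracy
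\begin{equation}
m_h^2v^2=\min_{\kappa_k}\left\{4|F_h|^2+2\Big|D_h-\sum_k\kappa_kD_k\Big|^2+4\sum_k\kappa_k(\tau^{(k)}-P_k)\right\}, \label{light}
\end{equation}
where $P_k\equiv F_m\cdot F_m^{(k)}$.

It remains to choose $w_e$ and $\nu$. Let $\kappa_*$ be the minimizing value in Eq.~(\ref{Bstar}), and define $\Delta=D_h-\kappa_*D_s$ and $P=\tau-D_s\cdot\Delta$. The derivative of the braces in Eq.~(\ref{Bstar}) at $\kappa_*$ is $4P$, so
\begin{equation}
P\ge0,\qquad(\kappa_*-\kappa_0)P=0. \label{kkt}
\end{equation}
Choose the $w_e$ to saturate Eq.~(\ref{cs}) with $|F_m|^2=P$. Before Eq.~(\ref{spare}) is added, the $P_k$ then sum to $P$. Each term of the form (\ref{spare}) leaves $F_h$ unchanged, adds $z(z+z')=\nu$ to $P_k$, and adds $z'(z+z')=-\nu+\nu^2/z^2$ to $P_{k'}$. Pairs of adjacent links connect all the singlet types. By a choice of the $\nu$'s we can thus reach, as $z\to\infty$, any set of $P_k$ with sum $P$. We take
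\begin{equation}
P_k=\tau^{(k)}-D_k\cdot\Delta .
\end{equation}
The strictly convex function in Eq.~(\ref{light}) is then stationary when all $\kappa_k=\kappa_*$. By Eq.~(\ref{kkt}), its minimum is
\begin{equation}
4|F_\perp|^2+4\kappa_0P+2|\Delta|^2+4\kappa_*(\tau-P)=B_* .
\end{equation}
This is positive, so for large $z$, small $\epsilon$, and large $M$, the vacuum is a strict local minimum up to gauge transformations.

We conclude that \emph{$B_*/v^2$ is the least upper bound on $m_h^2$ at leading order in $v/u$}. If $\Phi_0$ contains a second copy of any singlet, $f'$ is arbitrary and $B_*$ can be made as large as we please at fixed VEV ratios and $\tau$. Otherwise Eq.~(\ref{eaten}) applies. In this class of models, \emph{a Yukawa-independent bound exists if and only if every singlet with the quantum numbers of the vacuum is eaten}.

\section{Subgroups of E$_6$}

In this section we neglect kinetic mixing. Consider first $U(1)_N$, under which $H_1$, $H_2$, and $S$ have charges $-3$, $-2$, and $5$ in units of $g_N/2\sqrt{10}$. Let any number of copies of each be even under the discrete symmetry and have complex VEV's. Write $h=h_1+h_2$, with $|h_1|=v_1=v\cos\beta$ and $|h_2|=v_2=v\sin\beta$. In Eq.~(\ref{k0}) we must minimize $|X_1|^2v_1^2+|X_2|^2v_2^2$ with $X_1+X_2=-1/u$. Hence
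\begin{equation}
\kappa_0=\frac{v_1^2v_2^2}{v^2u^2},\qquad
|\Delta_0|^2=\left(\frac14g_Z^2\cos^22\beta+\frac58g_N^2p^2\right)v^4,
\end{equation}
with $p$ as in Eq.~(\ref{km}).

The parameter $\tau$ can be traded for a mass. Only $U$ depends on the overall phase of $s$, so $Q(is)=\tau$. The vector $\psi_A=i(h_1/v_1^2+h_2/v_2^2+s/u^2)$ is orthogonal to the Goldstone directions, and $is$ differs from $\psi_A/|\psi_A|^2$ by such a direction. Let $m_A^2\equiv Q(\psi_A)/|\psi_A|^2$. For one family this is the squared pseudoscalar mass, and in general it is a weighted mean of squared scalar masses. Then
\begin{equation}
\tau=\frac{m_A^2}{|\psi_A|^2}=\frac{\kappa_0u^2m_A^2}{1+\kappa_0}.
\end{equation}
Write $|F_\perp|=f_\perp v_1v_2$, so that $f_\perp$ is the coupling of the uneaten singlets to the doublet VEV's. Using $(4+\kappa_0)/(1+\kappa_0)\le4$ in Eq.~(\ref{main}), we obtain for all $v/u$
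\begin{equation}
m_h^2\le M_Z^2\cos^22\beta+\frac54g_N^2v^2p^2+\frac{v^2}{4u^2}m_A^2\sin^42\beta+f_\perp^2v^2\sin^22\beta. \label{N}
\end{equation}

With one even singlet, $f_\perp=0$. Equation (\ref{km}) then survives for $m_A\ll u$ with any number of doublets and any complex Yukawa matrix. The third term shows that it can be exceeded appreciably only if $m_A$ is of order $u$. This agrees with the heavy spectra found at large $f$ in Ref.~\cite{kmn}. The model has a single link and $P>0$, so by Section 5 the sum of all four terms is attained as $v/u\to0$. The two uneaten copies of $S$ in the original model are its light singlet neutrinos. The $Z_2$ which makes them odd is thus also needed for the Higgs mass bound.

For $f_\perp=0$ and $m_A\ll u$, Eq.~(\ref{mu0}) limits the smallest singular value $\mu$ of the Higgsino mass matrix:
\begin{equation}
\frac{\mu^2}{u^2}\le\frac58g_N^2\left[p+\sqrt{p^2+\gamma\cos^22\beta}\right],\qquad\gamma\equiv\frac{2g_Z^2}{5g_N^2}.
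\end{equation}
Take $g_N^2=(5/3)g_1^2$ and $\sin^2\theta_W=0.2317$, so that $\gamma\simeq1.04$. At $\cos2\beta=-1/2$ the right-hand side is $0.35g_Z^2$, which reproduces the one-family limit on $f^2$ of Ref.~\cite{km}. The bracket is at most $3/2$ whenever $(\gamma-3/4)\cos^22\beta\le-(3/10)\cos2\beta$, and this holds for all $\tan\beta\ge1$ since $\gamma<21/20$. With $M_{Z'}^2\simeq(5/4)g_N^2u^2$, we then have $\mu\le(\sqrt3/2)M_{Z'}$ for any number of doublet pairs.

Consider next the rank-six extension $U(1)_\psi\times U(1)_\chi$, with one $S$ and one $N$ in $\Phi_0$. Let their VEV's be $u_S$ and $u_N$. Let a doublet $H_L$ with the charges of the leptons have a VEV $v_L$, in addition to $v_1$ and $v_2$. The links are $SH_1H_2$ and $NH_LH_2$, so Section 5 needs only one spare copy of $H_2$. From Eq.~(\ref{inc}), $1/\kappa_0$ is the smaller eigenvalue of
\begin{equation}
\left[\begin{array}{c@{\quad}c}u_S^2(v_1^{-2}+v_2^{-2})&u_Su_Nv_2^{-2}\\u_Su_Nv_2^{-2}&u_N^2(v_L^{-2}+v_2^{-2})\end{array}\right],
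\end{equation}
and Eq.~(\ref{Bstar}) with $F_\perp=0$ is the optimal bound. Since $1/\kappa_0$ cannot exceed the second diagonal entry, the largest possible $m_h$ grows as $gv\,u_S^2/u_N^2$ for $v\ll u_N\ll u_S$. The dependence of Eq.~(\ref{eaten}) on ratios of VEV's is therefore unavoidable.

As a non-Abelian example, consider the extension $SU(2)_I\times U(1)_\eta$. The Higgs sector of an $SU(2)_I$ model was studied numerically in Ref.~\cite{ns}. Here $(S,N)$ and $(H_1,H_L)$ are $SU(2)_I$ doublets with charges $5$ and $-1$, and $H_2$ has charge $-4$, in units of $g_\eta/2\sqrt{15}$. Let $\Phi_0$ contain two copies of $(S,N)$ and any number of the others. Then $s$ is a $2\times2$ matrix, with singular values $u_1\ge u_2$, and we assume $u_2>0$. Let $v_1=v\cos\beta$ now be the total VEV of the $Y=-1/2$ doublets.

Together with hypercharge, the complexified gauge generators act on $s$ as an arbitrary $2\times2$ matrix $X$. They may be chosen to act at the same time as $-X^T$ on $(H_1,H_L)$, in the dual basis, and as zero on $H_2$. Taking $X=\delta s^{-1}$ shows that all four singlets are eaten and that $\kappa_0\le v_1^2/u_2^2$. Set $\kappa=v_1^2/u_2^2$ and $\rho=u_1^2/u_2^2$. By the triangle inequality, the $SU(2)_I$ part of $D_h-\kappa D_s$ has length at most $(g_I/2)[v_1^2+\kappa(u_1^2-u_2^2)]=g_I\rho v_1^2/2$. Equation (\ref{eaten}) then gives
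\begin{align}
m_h^2\le{}&M_Z^2\cos^22\beta+\frac12g_I^2v^2\rho^2\cos^4\beta\nonumber\\
&+\frac1{30}g_\eta^2v^2\left[4+(2+5\rho)\cos^2\beta\right]^2+\kappa(4+\kappa)\frac{\tau}{v^2},
\end{align}
for arbitrary Yukawa couplings. Two singlet families, which remove the bound for $U(1)_N$, are thus compatible with it in the larger group.

\section{Concluding Remarks}

A Yukawa coupling to an eaten singlet cannot raise the Higgs quartic coupling without also giving mass to the Higgsinos. That mass contributes to doublet-singlet mixing, which lowers the light eigenvalue. Gauge invariance relates the two effects through Eq.~(\ref{cs}), and this is why the $U(1)_N$ bound of Keith and Ma contains only gauge couplings.

The consequences are as follows. (1) Every softly broken supersymmetric gauge theory obeys Eq.~(\ref{main}), in which the $F$ terms of the Goldstone superfields do not appear. (2) If all singlets with the quantum numbers of the vacuum are eaten and the doublets have no bare mass, the Higgs mass and the lightest Higgsino mass are limited by gauge couplings, VEV's, and soft trilinear terms, for any gauge group. (3) For the Abelian models of Section 5, this condition on the singlets is also necessary, and Eq.~(\ref{Bstar}) is the optimal bound when the new scale is high. (4) The $U(1)_N$ bound is unchanged by extra doublet families, but is lost if a second singlet may couple to them.

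All these statements hold at tree level. Loop corrections, chiefly from the top quark and its partners, must be added before comparing with 125 GeV. Optimality refers to local minima, and with more than one link our construction uses large couplings for the spare doublets. Perturbativity or absolute stability may therefore lower the maximum. For non-Abelian groups the bound is proved, but we have not shown that it is optimal.

\end{document}
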